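# Lie's Third Theorem over Local Fields of Odd Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every finite-dimensional formal group law over a local field of odd characteristic, commutative or not and convergent or not, is the Taylor series of the multiplication of a compact smooth Lie group in the sense of Bertram, Glöckner and Neeb. For analytic groups this is false. Consequently, a finite-dimensional Lie algebra over such a field belongs to a smooth Lie group if and only if it belongs to a formal group. The proof rests on a structure theorem for non-commutative formal Lie groups: up to a formal homomorphism, the commutator map is the product of an algebraic map and a bi-additive series in Witt vectors.

**Contents:** Introduction. Part I: The commutator map of a formal Lie group (Sections 1–5). Part II: Lie groups over local fields (Sections 6–9).

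# Introduction

Over a complete valued field of characteristic zero, the local form of Lie's third theorem is proved in two steps [17]. The Campbell–Hausdorff series turns a Lie algebra into a formal group law, and this law converges. In characteristic $p$ the first step fails, and since the work of Dieudonné [4] the formal group has served as the infinitesimal object. The second step fails as well: a formal group law may diverge in every coordinate system (Example 9.2). Thus analytic groups are too few to integrate the infinitesimal objects.

The differential calculus of Bertram, Glöckner and Neeb [1] supplies a larger class of groups. In that calculus, $f$ is $C^1$ if the quotient $(f(x+\lambda v)-f(x))/\lambda$ extends continuously to $\lambda=0$, and $f$ is $C^{k+1}$ if the extension $f^{[1]}$ is $C^k$. Smooth Lie groups have Lie algebras, and in [1, 9.3] the description of the image of the Lie functor is posed as the fundamental problem. We show that this calculus restores the second step in full.

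**Theorem A.** *Let $\mathbb K=\mathbb F_q((t))$ with $q$ odd, let $\mathbb O=\mathbb F_q[[t]]$, and let $F$ be any $d$-dimensional formal group law over $\mathbb K$. Then some ball $(t^n\mathbb O)^d$ carries a group structure with neutral element $0$ and smooth group operations, such that $F$ is the Taylor series of the multiplication at $(0,0)$.*

**Corollary B.** *A finite-dimensional Lie algebra over $\mathbb K$ is the Lie algebra of a smooth Lie group if and only if it is the Lie algebra of a formal group law over $\mathbb K$.*

So, in finite dimensions and over these fields, every obstruction to integrability is algebraic.

A smooth map with Taylor series $F$ is easy to find, but it will be associative only up to a flat error. Removing this error requires knowing where divergence can occur, which is the subject of Part I. Its main result, Theorem 5.4, reduces the commutator map of $F$ to algebraic data, formal subgroups of commutative algebraic groups, and one bi-additive series. In Part II we realize the two non-algebraic ingredients on $\mathbb K$-points (Proposition 7.3 and Lemma 8.1). We then construct a pro-$p$ group by generators and relations and give it a smooth chart.

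Let us describe the closest earlier work. Glöckner showed that finite-dimensional smooth Lie groups over local fields are analytic in characteristic zero [7], but need not be in positive characteristic [6]. We know of no earlier general integration theorem for divergent group laws. Commutative formal groups are described by the theories of Dieudonné, Manin and Cartier ([4], [12], [19]). Dieudonné also showed that a formal Lie group is linear modulo its centre, and he studied algebraic hulls ([3], [4]). Section 1 adapts these results to imperfect fields. Theorem 5.4 concerns what is lost on dividing by the centre. The sources of other ideas are named where they are used.

**Further topics and open problems.** We do not know whether Theorem A holds in characteristic $2$; the proof of Proposition 4.3 depends on division by $2$. Infinite-dimensional Lie algebras are not considered.

**Notation.** Throughout, $\mathbb K$ has odd characteristic $p$ and $[\mathbb K:\mathbb K^p]<\infty$. An *algebraic group* $H$ is smooth, connected and affine, and $\widehat H$ is its completion at the identity. We write $[x,y]=xyx^{-1}y^{-1}$ and ${}^xy=xyx^{-1}$. The rings of additive polynomials and additive power series are $\mathbb K[\tau]$ and $\mathbb K[[\tau]]$, where $\tau(f)=f^p$. The ring of Witt vectors of length $a$ is $W_a$, with Frobenius $\sigma$ and Teichmüller map $c\mapsto[c]$.

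# Part I: The commutator map of a formal Lie group

# 1 Formal groups and their hulls

**1.1** A *formal scheme* $V$ is the formal spectrum of a complete noetherian local $\mathbb K$-algebra $\mathcal O(V)$ with residue field $\mathbb K$. It is a *formal manifold* if $\mathcal O(V)$ is a power series ring. Formal groups and subgroups which are formal manifolds are called *formal Lie groups* and *Lie subgroups*. We write $Y_{(r)}$ for the kernel of the Frobenius map $\mathrm{Fr}^r\colon Y\to Y^{(r)}$.

The following facts are standard ([4], [5]).

- Quotients by normal subgroups exist, and subgroups satisfy the descending chain condition.
- A formal group $Y$ is the union of the finite groups $Y_{(r)}$, and $Y/Y_{(r)}$ is a formal Lie group for large $r$.
- Quotients and extensions of formal Lie groups are formal Lie groups. So are subgroups generated by images of formal manifolds.
- A surjective homomorphism of formal Lie groups is a submersion if and only if its kernel is a Lie subgroup. It then has a section as a map.

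**1.2** Let $Y$ be a central subgroup of a formal Lie group $F$, and suppose that $Y$ is not a Lie subgroup. For $\mathbb L=\mathbb K^{1/p^r}$ with $r$ large, the reduced subscheme $Y'$ of $Y_{\mathbb L}$ is a Lie subgroup, and $Y_{\mathbb L}/Y'$ is finite and non-trivial. Using Weil restriction, put
$$Y^\flat:=\ker\big(F\to \mathrm{Res}_{\mathbb L/\mathbb K}(F_{\mathbb L}/Y')\big).$$
This is the largest subgroup whose base change lies in $Y'$. Its ideal is generated by the $\mathbb K$-components of the functions vanishing on $Y'$. It is a *proper* subgroup of $Y$, and it does not change when $r$ is increased.

**1.3** We recall two facts on commutative formal Lie groups.

(a) For such a group $Y$ and large $n$, the subgroup $p^nY$ is *$p$-divisible*, i.e., multiplication by $p$ is surjective on it. A bi-additive map vanishes if one of its variables runs through a $p$-divisible group. A $p$-divisible normal subgroup of a formal group is central. Both assertions hold because points and homomorphisms which vanish modulo a nilpotent ideal are killed by a power of $p$ [10, §1.1].

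(b) We call a commutative formal Lie group $Z$ *bounded* if $p^aZ=0$ for some $a$. In this case there is a submersion $\widehat W_a^{\,\dim Z}\to Z$, and homomorphisms $\widehat W_a\to Z''$ lift along every submersive homomorphism $Z\to Z''$. This follows from Cartier's description of homomorphisms on the formal Witt group by $p$-typical curves [19]. In particular, $Z/pZ$ is a power of $\widehat{\mathbb G}_a$, so a non-zero bounded group has a submersive homomorphism onto $\widehat{\mathbb G}_a$. We write $Z^{[i]}$ for the largest Lie subgroup of $Z$ killed by $p^i$.

**Lemma 1.4** *Let $P$ be a commutative formal Lie group. There are finitely many homomorphisms $\chi_i\colon P\to\widehat W_{n_i}$, with first coordinates $\lambda_i$, such that:*

(a) *the functions $\sum_i\varphi_i(\lambda_i)$, $\varphi_i\in\mathbb K[[\tau]]$, form a subspace of finite codimension in $\mathrm{Hom}(P,\widehat{\mathbb G}_a)$;*

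(b) *for some $r$ and $\mathbb L=\mathbb K^{1/p^r}$, there are homomorphisms $\alpha_i\colon\widehat W_{n_i}\to P_{\mathbb L}$ with $\chi_j\alpha_i=\delta_{ij}\sigma^r$.*

**Proof.** Over some $\mathbb K^{1/p^s}$, the reduced kernels $P^a$ of multiplication by $p^a$ are Lie subgroups. They become stationary at some $a=n$. Using 1.3 (b), choose homomorphisms $\widehat W_a^{m_a}\to P^a$ inducing isomorphisms $\widehat{\mathbb G}_a^{m_a}\to P^a/(P^{a-1}+pP^{a+1})$, and put $W=\prod_a\widehat W_a^{m_a}$.

By descending induction on $a$, the image $I$ of $W$ satisfies $P^a\subseteq I+P^{a-1}$. Hence $I=P^n$. Let $d_a=\dim P^a/P^{a-1}$. As $p\colon P^{a+1}/P^a\to P^a/P^{a-1}$ has finite kernel, $m_a=d_a-d_{a+1}$, whence $\dim W=\dim P^n$. Thus $W\times S\to P$ is an isogeny over $\mathbb K^{1/p^s}$, where $S$ is $p$-divisible.

Every isogeny divides a power of $\mathrm{Fr}$, so there is also an isogeny in the opposite direction. Transport it along $\mathbb K^{1/p^s}\cong\mathbb K$ and compose with $\mathrm{Fr}^s\colon P\to P^{(s)}$. This gives an isogeny $\chi\colon P\to W\times S'$ over $\mathbb K$, with $S'$ $p$-divisible. Let the $\chi_i$ be its Witt components. The functions in (a) are the additive functions vanishing on the finite group $\ker\chi$. For (b), factor $\mathrm{Fr}^r=\alpha\chi$ on $P$, observe that $\chi^{(r)}\alpha=\mathrm{Fr}^r$, and transport $\alpha$ along $\mathbb K\cong\mathbb L$. $\square$

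**1.5** A formal Lie group $Q$ is *linear* if it embeds in some $\widehat{\mathrm{GL}}_n$. Its Zariski closure $H$ is then an algebraic group, called a *hull* of $Q$. We have $\mathbb K[H]\subseteq\mathcal O(Q)$. Hence identities between morphisms on $H$, and stability of subspaces of $H$-modules, can be tested on $Q$. We refer to this as *density*.

The hulls form a directed system. The union $R$ of their coordinate rings is the algebra of *representative functions*, i.e., of those $f\in\mathcal O(Q)$ for which $f(xy)$ lies in the algebraic tensor product $\mathcal O(Q)\otimes\mathcal O(Q)$.

**Lemma 1.6** (a) *Let $b$ be a pointed morphism from a geometrically integral variety $X$ to an algebraic group, and let $N$ be the algebraic subgroup generated by its image. Then the formal germ of $b$ generates $\widehat N$.*

(b) *Let $H$ be a hull of $Q$, and let $Q_1,Q_2\subseteq Q$ be Lie subgroups with Zariski closures $H_1,H_2$. If $[Q_1,Q_2]$ is normal in $Q$, then it is the completion of $[H_1,H_2]$.*

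**Proof.** (a) Some product map $X^n\to N$ is dominant. Since $N$ is smooth, this map is injective on completed local rings, by Zariski's subspace theorem (see [14]).

(b) By density, $H$ normalizes $Y=[Q_1,Q_2]$ and acts on $\widehat H/Y$. The group $Q_1$ fixes the image of $Q_2$ pointwise, hence so does $H_1$. Thus $Q_2$ fixes the image of $\widehat H_1$, hence so does $H_2$. Therefore $[\widehat H_1,\widehat H_2]=Y$, and (a) applies. $\square$

**Lemma 1.7** *Let $F$ be a formal Lie group, and let $\operatorname{Rad}F$ be the intersection of the kernels of all homomorphisms $F\to\widehat{\mathrm{GL}}_n$. Then $\operatorname{Rad}F$ is a central Lie subgroup, and $F/\operatorname{Rad}F$ is linear.*

**Proof.** Put $Y=\operatorname{Rad}F$. The conjugation representations on the spaces $\mathcal O(F_{(r)})$ show that $Y$ is central. The chain condition shows that $F/Y$ is linear.

Suppose that $Y$ is not a Lie subgroup, and put $F'=F_{\mathbb L}/Y'$ as in 1.2. For large $s$, the group $F'^{(s)}$ is a quotient of $(F/Y)_{\mathbb L}$ by a finite normal subgroup. This subgroup is normal in any hull, so $F'^{(s)}$ is linear. In other words, $F'$ becomes linear when $\mathbb L$ is enlarged. Weil restriction now gives a representation of $F$ with kernel $Y^\flat\subsetneq Y$, a contradiction. $\square$

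# 2 The commutator subgroup

**2.1** For an algebraic group $X$, fix generators of $\mathbb K[X]$ vanishing at $1$, and let $\deg$ denote degree with respect to them. We call a series
$$\sum_{\alpha\neq0}f_\alpha(g)\,y^\alpha,\qquad f_\alpha\in\mathbb K[X],$$
*moderate in $(g;y)$* if $\deg f_\alpha=O(|\alpha|)$. If $y$ is a coordinate system on a formal Lie group $Y$, this means that the restriction to $X\times Y_{(r)}$ has degree $O(p^r)$ in $g$. A formal map on $\widehat X\times Y$ is *moderate* if its coordinates are expansions of moderate series.

Moderate series may be substituted into any power series without constant term. In a moderate series, we may replace $g$ by a morphism, or by $g\varepsilon$ with a new formal variable $\varepsilon$, and we may replace $y$ by moderate series. In each case the result is moderate. Regular functions on $X\times X'$ which vanish on $X\times\{1\}$ are moderate.

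In the rest of this section, $F$ is a formal Lie group and $D=[F,F]$.

**Lemma 2.2** *Let $C\subseteq F$ be central, and let $Q=F/C$ be linear with hull $H$. The conjugation action of $Q$ on $D$ extends to an action of $H$ by automorphisms, and $h\cdot y$ is moderate in $(h;y)$. This action fixes $C\cap D$, and the commutator map $Q\times Q\to D$ is equivariant.*

**Proof.** Let $w\colon Q^{2n}\to D$ be the product of $n$ commutators. The kernels of $w^*$ form a descending chain of prime ideals of $\mathcal O(D)$. Its stationary value defines a subgroup containing all commutators, so $w^*$ is injective for large $n$. By Chevalley's lemma on complete local rings, $D_{(1)}$ lies in the schematic image of $Q_{(s)}^{2n}$ for some $s$.

Applying $\mathrm{Fr}^i$, we see that the image of $Q_{(s+i)}^{2n}$ in $D/D_{(i)}$ contains $D_{(i+1)}/D_{(i)}$. Hence $D_{(r)}$ lies in the image of $S_r=Q_{(s+r-1)}^{2n}\times\dots\times Q_{(s)}^{2n}$ under the product map.

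Thus $\mathcal O(D_{(r)})$ is a $Q$-subquotient of the $H$-module $\mathcal O(S_r)$, and by density it is an $H$-subquotient. Now $\mathcal O(Q_{(j)})$ is spanned by monomials of degree $O(p^j)$ in matrix entries, on which $H$ acts linearly. So the matrix coefficients of $\mathcal O(S_r)$ have degree $O(\sum_{i<r}p^{s+i})=O(p^r)$. The remaining assertions follow by density. $\square$

**Proposition 2.3** *The intersection of $D$ with the centre of $F$ is killed by a power of $p$.*

**Proof.** We may assume $\mathbb K$ algebraically closed. Let $F$ be a counterexample of least dimension, and let $S\neq1$ be a central $p$-divisible subgroup contained in $D$. By minimality, every non-trivial normal Lie subgroup contains $S$.

*Step 1: Every solvable normal Lie subgroup $Y$ is central and $p$-divisible.* If $Y$ is commutative, the reduced kernel of $p$ on $Y$ is normal and does not contain $S$, so it is trivial. Thus $Y$ is $p$-divisible, hence central. In general, $[Y,Y]$ is central and $p$-divisible by induction. The commutator is then bi-additive on $Y/[Y,Y]$. By 1.3 (a), the group $[Y,Y]$ is killed by a power of $p$, and so it is trivial.

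It follows that $[D,D]\neq1$. Hence $S\subseteq[D,D]$, and $F=D$ by minimality. Enlarge $S$ to the reduced centre. By Step 1 and Lemma 1.7, $F/S$ is linear. By Lemma 1.6 it is the completion of its hull $H$, and $H$ is semisimple by Step 1. By Lemma 2.2, $H$ acts on $F$.

*Step 2.* We adapt a computation of Steinberg [18]. Let $T\subseteq H$ be a maximal torus, and let $\widetilde T\subseteq F$ be the preimage of $\widehat T$. It is commutative by 1.3 (a), and $T$ acts trivially on it. Let $\nu\colon\widetilde T\to\widetilde T$ be the sum of the elements of the Weyl group.

Each cocharacter $\lambda$ of $T$ gives a product decomposition $F=F^-(\lambda)F^0(\lambda)F^+(\lambda)$ into the subgroups of negative, zero and positive weights. The groups $F^\pm(\lambda)$ map isomorphically to their counterparts in $\widehat H$. In particular, the root groups lift to subgroups $U_\alpha=\{u_\alpha(a)\}$ of $F$. For regular $\lambda$ we have $F^0(\lambda)=\widetilde T$, and we define $f_\lambda(u^-mu^+)=\nu(m)$.

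We claim that $f_\lambda$ is independent of $\lambda$. Consider two chambers separated by the wall of $\alpha$, and decompose $F$ by a generic cocharacter in that wall. This reduces the comparison to the subgroup $U_\alpha U_{-\alpha}\widetilde T$. Define $h(a,b)\in\widetilde T$ by
$$u_\alpha(a)u_{-\alpha}(b)\in U_{-\alpha}\,h(a,b)\,U_\alpha .$$
We must show that $\nu\circ h=0$. By $T$-equivariance, $h$ depends only on the product $ab$. Invert the displayed relation and apply a representative of the reflection $s_\alpha$ which sends $u_{\pm\alpha}(a)$ to $u_{\mp\alpha}(-a)$. This gives $h(b,a)=-s_\alpha h(a,b)$. Hence $2\nu\circ h=0$, and the claim follows.

The common map $f$ is invariant under left multiplication by each $U_\alpha$, hence by the subgroup $F'$ which these generate. We have $F=F'S$ by Lemma 1.6 (a), so $F=[F,F]\subseteq F'$ and $f=0$. But on $S$ the map $f$ is multiplication by the order of the Weyl group, which is not zero on a $p$-divisible group. $\square$

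# 3 Tame maps

Throughout this section, $Z$ is a bounded group, written additively.

**3.1 Means.** Let $X$ be an algebraic group, $A=\mathbb K[X]$ and $A_r=\mathbb K A^{p^r}=\mathbb K[X/X_{(r)}]$. Let $\deg_r$ denote degree on $A_r$ with respect to the $p^r$-th powers of the generators.

Since $A$ is finite and faithfully flat over $A_1$, there is an $A_1$-linear retraction $\rho_1\colon A\to A_1$. Expanding $f$ over $A_1$ in monomials with exponents less than $p$, we find $\deg_1\rho_1f\le p^{-1}\deg f+O(1)$. Composing Frobenius twists of $\rho_1$ gives $A_r$-linear retractions $\rho_r\colon A\to A_r$ such that
$$\deg_r\rho_rf\le p^{-r}\deg f+O(1),\tag{1}$$
uniformly in $r$. They extend to the completions at $1$.

Via $g'=gx$, functions of $(g,x)\in X\times X_{(r)}$ are the elements of $A\otimes_{A_r}A$. We call $\mathrm{id}\otimes\rho_r$ the *mean over $g'$*. It is $A$-linear and fixes functions of $g$ alone. It raises the degree in $g$ by at most $O(p^r)$, because $\mathcal O(X_{(r)})$ is spanned by monomials of degree $O(p^r)$ in $x=g^{-1}g'$.

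The next lemma concerns formal maps which are regular modulo each power of Frobenius. Maps of this kind also occur in the work of Kowalski [11].

**Lemma 3.2** *Let $p^aZ=0$. For a map $w\colon\widehat X\to Z$, the following are equivalent:*

(a) *$w=\varphi\circ b$, where $b$ is a pointed morphism from $X$ to a commutative algebraic group $N$, and $\varphi\colon\widehat N\to Z$ is a homomorphism;*

(b) *$w(gx)-w(g)$ is moderate in $(g;x)$;*

(c) *condition* (a) *holds with $N$ a power of $W_a$.*

**Proof.** If (a) holds, then $w(gx)-w(g)=\varphi(b(gx)-b(g))$, which gives (b). Clearly (c) implies (a).

Assume (b), first for $Z=\widehat{\mathbb G}_a$. Taking means shows that $\rho_rw-w$ belongs to $A$ and has degree $O(p^r)$. By (1), the functions
$$w_r=\rho_rw-\rho_{r+1}w=\rho_r(w-\rho_{r+1}w)\in A_r$$
have bounded $\deg_r$. Since $w=\sum_r(w_r-w_r(1))$, we obtain $w=\sum_j\varphi_j(b_j)$, with finitely many monomials $b_j$ and $\varphi_j\in\mathbb K[[\tau]]$.

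In general, take a submersion $\pi\colon Z\to\widehat{\mathbb G}_a$ and write $\pi w=\sum_j\varphi_j(b_j)$. Lift the $\varphi_j$ to homomorphisms $\gamma_j\colon\widehat W_a\to Z$. Then $w-\sum_j\gamma_j([b_j])$ satisfies (b) and takes values in $\ker\pi$. Induction on $\dim Z$ gives (c). $\square$

**Lemma 3.3** *Every central extension of $\widehat X$ by $Z$ has a section $s$ whose cocycle $c(g,x)=s(g)s(x)s(gx)^{-1}$ is moderate in $(g;x)$.*

**Proof.** For a moderate map $\beta(g;x)$ with values in $Z$, put
$$\delta\beta(g;x,y)=\beta(gx;y)-\beta(g;xy)+\beta(g;x).$$
We claim that every moderate $2$-cocycle $\alpha(g;x,y)$ for the translation action of $\widehat X$ on $X$ has this form. Moderate maps lift along submersions, so induction on $\dim Z$ reduces the claim to $Z=\widehat{\mathbb G}_a$.

Restrict $x,y$ to $X_{(r)}$ and write $\alpha$ as a function of $(g_0,g_1,g_2)=(g,gx,gxy)$. The cocycle identity becomes
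$$\alpha(g_0,g_1,g_2)=\alpha(g',g_1,g_2)-\alpha(g',g_0,g_2)+\alpha(g',g_0,g_1).$$
Taking the mean over $g'$ gives $\alpha=\delta\beta_r$ on $X\times X_{(r)}^2$, where $\beta_r$ has degree $O(p^r)$ and $\beta_0=0$. In the same way, the $1$-cocycle $\beta_{r+1}-\beta_r$ on $X\times X_{(r)}$ equals $f_r(gx)-f_r(g)$, with $\deg f_r=O(p^r)$. The functions
$$\beta_r(g;x)-\sum_{i<r}\big(f_i(gx)-f_i(g)\big)$$
are compatible and have degree $O(p^r)$. Their limit is the required $\beta$.

Now let $c$ be the cocycle of an arbitrary section $s$, and apply the claim to $\alpha(g;x,y)=c(x,y)$. For formal $g$ we have $\delta\beta=\delta c$. Hence $\beta(g;x)-c(g,x)=f(gx)-f(g)$, where $f(x)=\beta(1;x)$. The section $sf^{-1}$ has the moderate cocycle $\beta(g;x)-f(x)$. $\square$

**Definition 3.4** Let $V_1,\dots,V_n$ be formal manifolds, $n\ge2$, and let $A_i\subseteq\mathcal O(V_i)$ be subalgebras. Consider the maps $\varphi\circ b\colon V_1\times\dots\times V_n\to Z$, where $N$ is a commutative algebraic group, $\varphi\colon\widehat N\to Z$ is a homomorphism, and $b\in N(A_1\otimes\dots\otimes A_n)$ vanishes at the origin. We call these maps

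- *tame*, if each $V_i$ is a given linear group $Q$ and $A_i=R$;
- *weakly tame*, if $n=2$ and $A_i=\mathcal O(V_i)$.

A map is *normalized* if it vanishes whenever one argument is the origin.

Both classes are closed under sums. Tameness is preserved by substituting group words, and weak tameness by substituting arbitrary maps in each variable separately. If $\varphi\circ b$ is normalized, then inclusion–exclusion allows us to take $b$ normalized.

**Lemma 3.5** *The following holds for normalized maps in either class.*

(a) *If $b$ is normalized and $\varphi\circ b=0$, then $b$ takes values in an algebraic subgroup $N_0$ with $\varphi(\widehat N_0)=0$.*

(b) *If a map of the class takes values in a Lie subgroup $Z'\subseteq Z$, then it belongs to the class as a map into $Z'$.*

(c) *One may take $N$ to be a power of $W_a$, where $p^aZ=0$. Maps of the class lift along submersions of bounded groups.*

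(d) *A map belongs to the class if it does so over $\mathbb K^{1/p^r}$.*

**Proof.** (a) Grouping factors, assume $n=2$. Then $b$ is a morphism on $X_1\times X_2$, where $X_i$ is the spectrum of a finitely generated subalgebra of $A_i$. Each $X_i$ is a pointed, geometrically integral variety.

Since $b$ vanishes on $X_1\times\{0\}$, the coordinates of $\varphi\circ b$ lie in $\mathbb K[X_1]\mathbin{\widehat\otimes}\mathcal O(\widehat X_2)$. They vanish on $V_1\times V_2$, hence on $X_1\times V_2$, hence on $\widehat X_1\times V_2$. They also lie in $\mathcal O(\widehat X_1)\mathbin{\widehat\otimes}\mathbb K[X_2]$, so they vanish on $\widehat X_1\times\widehat X_2$. Now apply Lemma 1.6 (a).

(b) Apply (a) modulo $Z'$.

(c) Apply Lemma 3.2 to $\varphi$ itself, and use 1.3 (b).

(d) Apply Weil restriction to $N$ and $Z$, and use (b). $\square$

**Lemma 3.6** *Let $w\colon V_1\times V_2\to Z$ be normalized. If $p^iw$ is weakly tame, then the induced map into $Z/Z^{[i]}$ is weakly tame.*

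**Proof.** We first show that a normalized map $v$ into a bounded group is weakly tame over some $\mathbb K^{1/p^r}$ if $\mathrm{Fr}\circ v$ is weakly tame. For scalar $v$, the hypothesis gives $v^p=b+v_1^p$, where $b\in\mathcal O(V_1)\otimes\mathcal O(V_2)$ and $v_1$ is weakly tame over $\mathbb K^{1/p}$. The coefficient matrix of $v-v_1$ has the same finite rank as that of $b$, so $v$ is weakly tame over $\mathbb K^{1/p}$. In general, subtract a weakly tame lift of a scalar quotient of $v$, and use Lemma 3.5 (b) and induction on the dimension.

Now let $Y$ be minimal among the subgroups of $\ker p^i$ modulo which $w$ is weakly tame. The group $\ker p^i$ itself qualifies, by Lemma 3.5 (b). Suppose that $Y$ is not a Lie subgroup. In the notation of 1.2, a power of $\mathrm{Fr}$ on $Z_{\mathbb L}/Y'$ factors through $(Z/Y)_{\mathbb L}$. So $w$ is weakly tame modulo $Y'$ after enlarging $\mathbb L$. By Weil restriction and Lemma 3.5 (b), it is weakly tame modulo $Y^\flat$, contrary to minimality. Hence $Y\subseteq Z^{[i]}$. $\square$

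**Lemma 3.7** *Let $\mathfrak m_i$ be the maximal ideal of $\mathcal O(V_i)$. Let $M_i\subseteq\mathfrak m_i$ and $U\subseteq\mathfrak m_1$ be $\mathbb K[\tau]$-submodules, with $U$ closed. Suppose that*
$$f=\sum_{j=1}^n\varphi_j(m_j),\qquad \varphi_j\in\mathbb K[[\tau]],\quad m_j\in M_1\otimes M_2,$$
*lies in $U\mathbin{\widehat\otimes}\mathfrak m_2$. Then $f$ has such a representation with all $m_j\in(M_1\cap U)\otimes M_2$.*

**Proof.** We may assume the $M_i$ finitely generated. Put $M_1'=M_1/(M_1\cap U)$ and $M=M_1'\otimes M_2$, with $\tau$ acting diagonally. Let $M_0\subseteq M$ be generated by the images $\overline m_j$. Put $f_r=\sum_j\varphi_j^{<r}(\overline m_j)\in M_0$, where $\varphi_j^{<r}$ is the truncation modulo $\tau^r$.

For $s\ge r$, the tensor $f_s$ vanishes modulo $\mathfrak m_2^{p^s}$, and $f_s-f_r\in\mathbb K\tau^rM_1'\otimes M_2$. Letting $s\to\infty$, we obtain $f_r\in\mathbb K\tau^rM_1'\otimes M_2$. Since $U$ is closed, the same argument gives $f_r\in M_1'\otimes\mathbb K\tau^rM_2$. Hence $f_r\in\mathbb K\tau^rM$.

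There is $c$ such that $M_0\cap\mathbb K\tau^{r+c}M\subseteq\mathbb K\tau^rM_0$ for all $r$. To see this, extend scalars to a perfect field. Then $M_1'$ and $M_2$ are direct sums of a free module and a module killed by a power of $\tau$, and the same is true of $M$. So the $\tau$-torsion of $M/M_0$ is killed by some $\tau^c$, which gives the inclusion.

It follows that $(\varphi_j)$ is a limit of relations $(\psi_j)\in\mathbb K[\tau]^n$ among the $\overline m_j$. As $\mathbb K[\tau]$ is left noetherian, these relations are finitely generated, and their $\mathbb K[[\tau]]$-span is closed. Thus $(\varphi_j)$ lies in this span, which proves the lemma. $\square$

**Corollary 3.8** *Let $w\colon V_1\times V_2\to Z$ be normalized, and let $g\colon V_1'\to V_1$ be a map with $g^*$ injective. If $w\circ(g\times\mathrm{id})$ is weakly tame, then so is $w$.*

**Proof.** For scalar $w$, apply Lemma 3.7 on $V_1'\times V_2$ with $U=g^*\mathfrak m_1$, which is closed by linear compactness. The general case follows by induction on $\dim Z$, using Lemma 3.5 (b) and (c). $\square$

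# 4 Almost bi-additive maps

Let $Q$ be linear and $Z$ bounded. For a map $e\colon Q\times Q\to Z$, write $e^{\mathsf T}(x,y)=e(y,x)$ and
$$\delta_1e(x,x',y)=e(xx',y)-e(x,y)-e(x',y).$$
Define $\delta_2e$ likewise in the second variable.

**Definition 4.1** A *Witt form* is a map $\beta_0-\beta_0^{\mathsf T}$, where $\beta_0$ is a finite sum of series
$$\gamma\Big(\sum_{k,l\ge0}[c_{kl}]\cdot\sigma^k\chi(x)\cdot\sigma^l\chi'(y)\Big).\tag{2}$$
Here $c_{kl}\in\mathbb K$, and $\chi,\chi'\colon Q\to\widehat W_a$ and $\gamma\colon\widehat W_a\to Z$ are homomorphisms.

Witt forms are bi-additive and alternating.

**Lemma 4.2** *Let $e$ be normalized, with $\delta_1e$ tame. For each $r$, there is a normalized map $e'$ such that $e-e'$ is weakly tame and $e'(x,y)$ involves only the $p^r$-th powers of the coordinates of $x$.*

**Proof.** Consider the normalized maps $f$ for which $f(x\varepsilon,y)-f(x,y)$, with $\varepsilon\in Q_{(r)}$, has coordinates in the algebraic tensor product $\mathcal O(Q_{(r)})\otimes\mathcal O(Q)\otimes\mathcal O(Q)$. As $\varepsilon$ is nilpotent, these maps form a group containing the weakly tame maps. This group contains $e$, for which the difference is $e(\varepsilon,y)+\delta_1e(x,\varepsilon,y)$.

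We prove the assertion for all such $f$. Let $\rho_r$ be the projection onto the monomials whose exponents in $x$ are divisible by $p^r$. For scalar $f$, taking the corresponding mean as in 3.1 shows that $f-\rho_rf\in\mathcal O(Q)\otimes\mathcal O(Q)$.

In general, take a submersion $\pi\colon Z\to\widehat{\mathbb G}_a$. Subtract from $f$ a weakly tame lift of $\pi f-\rho_r\pi f$, and also the composite of $\rho_r\pi f$ with a section of $\pi$. The remainder takes values in $\ker\pi$, and induction applies. $\square$

**Proposition 4.3** *Let $e\colon Q\times Q\to Z$ be normalized, and suppose that $\delta_1e$ and $e+e^{\mathsf T}$ are tame. Then $e$ is the sum of a tame map and a Witt form.*

**Proof.** We use induction on $\dim Z$. Let $a\ge1$ be minimal with $p^aZ=0$. Choose a submersion $\pi\colon Z\to\widehat{\mathbb G}_a$ which vanishes on $Z^{[a-1]}$.

*Step 1: The function $f=\pi e$ is bi-additive modulo tame functions.* Let $R_+\subseteq R$ and $\mathfrak m\subseteq\mathcal O(Q)$ be the augmentation ideals, and let $\mathcal A\subseteq R_+$ be the space of additive functions. The coboundary map $\delta\colon\mathfrak m\to\mathcal O(Q\times Q)$ has kernel $\mathcal A$ and closed image. Moreover, $\delta\mathfrak m\cap(R_+\otimes R_+)=\delta R_+$.

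By Lemma 3.7, $\delta_1f=\delta_1g$ for a tame $g$. So $f-g$ is additive in the first variable. The function $\delta_2(f-g)$ is tame. Two further applications of Lemma 3.7 represent it with tensors $m_j\in\mathcal A\otimes\delta R_+$. It therefore equals $\delta_2g'$, where $g'$ is tame and additive in the first variable. Thus $\omega=f-g-g'$ is bi-additive.

*Step 2.* Apply Lemma 1.4 to $Q/[Q,Q]$. The bi-additive functions form $\mathcal A\mathbin{\widehat\otimes}\mathcal A$, and the elements of $\mathcal A\otimes\mathcal A$ are tame. Changing $\omega$ by a tame function, we may thus assume that
$$\omega(x,y)=\sum_{i,j}\omega_{ij}(\lambda_i(x),\lambda_j(y)),\qquad \omega_{ij}(u,v)=\sum_{k,l}c^{ij}_{kl}\,u^{p^k}v^{p^l}.$$
Since $\omega+\omega^{\mathsf T}$ is tame, we may replace $\omega$ by $\frac12(\omega-\omega^{\mathsf T})$. Then $\omega_{ji}=-\omega_{ij}^{\mathsf T}$.

*Step 3: If $n_i<a$, then $\omega_{ij}(\lambda_i(x),\lambda_j(y))$ is tame.* Let $w\colon Q^{2n}\to[Q,Q]$ be a product of commutators with $w^*$ injective. Since $\delta_1e$ is tame, so is $e\circ(w\times\mathrm{id})$. By Corollary 3.8, $e$ is weakly tame on $[Q,Q]\times Q$.

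Take $r$, $\mathbb L$ and $\alpha_i$ from Lemma 1.4, and lift $\alpha_i([u])$ to a curve $\xi_i(u)$ in $Q_{\mathbb L}$. Since $n_i<a$, the curve $\xi_i(u)^{p^{a-1}}$ lies in $[Q,Q]_{\mathbb L}$. The map $p^{a-1}e(x,y)-e(x^{p^{a-1}},y)$ is tame. Hence $p^{a-1}e(\xi_i(u),y)$ is weakly tame over $\mathbb L$.

Choose $e'$ as in Lemma 4.2. The map $e'(\xi_i(u),y)$ has coefficients in $\mathbb K$, and its multiple by $p^{a-1}$ is weakly tame over $\mathbb K$ by Lemma 3.5 (d). Lemma 3.6 and the choice of $\pi$ show that $\pi e'(\xi_i(u),y)$ is weakly tame. Therefore so is
$$\omega(\xi_i(u),\xi_j(v))=\omega_{ij}(u^{p^r},v^{p^r}),$$
first over $\mathbb L$ and then over $\mathbb K$.

By Corollary 3.8, $\omega_{ij}$ is a finite sum of terms $\varphi(b)$ with $b\in\mathbb K[[u]]\otimes\mathbb K[[v]]$. The projection onto additive series commutes with $\tau$. Applying it in both variables, we may take each $b$ to be a finite sum of products of additive series. Substituting $\lambda_i$ and $\lambda_j$ proves the assertion.

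*Step 4.* By Step 3 and antisymmetry, we may discard all terms except those with $n_i,n_j\ge a$. Truncate the corresponding $\chi_i$ to length $a$. Choose $\gamma\colon\widehat W_a\to Z$ such that $\pi\gamma$ is the first coordinate. The series (2) with data $\gamma,\chi_i,\chi_j,\frac12c^{ij}_{kl}$ define a Witt form $\beta$ with $\pi\beta=\omega$.

Subtract $\beta$ and a tame lift of $\pi e-\omega$ from $e$. The remainder takes values in $\ker\pi$, and satisfies the hypotheses there by Lemma 3.5 (b). This completes the induction. $\square$

# 5 The structure theorem

Let $F$ be a formal Lie group. Put
$$D=[F,F],\qquad C=\operatorname{Rad}F,\qquad Q=F/C,$$
and write $[x,y]_F\in D$ for the commutator of lifts of $x,y\in Q$. We first show that the commutator map is algebraic modulo a bounded group. The auxiliary group in the proof is modelled on a construction of Rocco [15].

**Lemma 5.1** *There is a bounded Lie subgroup $Z\subseteq C\cap D$ with the following property. For each sufficiently large hull $H$ of $Q$, there are an algebraic group $X$ with $\widehat X=D/Z$, an action of $H$ on $X$, a homomorphism $\partial\colon X\to H$ and a morphism $\kappa\colon H\times H\to X$ which extend the conjugation action, the natural map $D/Z\to Q$ and the commutator map, respectively. These data are compatible with enlarging $H$.*

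**Proof.** Consider the formal Lie group
$$F^*=\{(x,y,g)\in F^3: g\in xyD\}\,\big/\,\{(z,z',zz'):z,z'\in C\}.$$
It contains $D$ as the normal subgroup of elements $(1,1,d)$. The homomorphisms $i_1(x)=(x,1,x)$ and $i_2(y)=(1,y,y)$ are defined on $Q$, and $[i_1(x),i_2(y)]=[x,y]_F$. The kernel of $F^*\to Q^3$ is $C\cap D$. So $Z:=\operatorname{Rad}F^*$ is a Lie subgroup contained in $C\cap D$. It is bounded by Proposition 2.3.

Let $J_0$ be a hull of $F^*/Z$. Take $H$ so large that $i_1,i_2$ extend to homomorphisms $H\to J_0$. Let $J$ be the closure of $F^*/Z$ in $J_0\times H$, where the map to $H$ is given by the third coordinate. Then $i_1,i_2$ extend to homomorphisms $H\to J$.

Put $X=[i_1H,i_2H]$ and $\kappa(x,y)=[i_1(x),i_2(y)]$. Let $\partial$ be the projection to $H$, and let $H$ act by conjugation through $i_1$. We have $\widehat X=D/Z$ by Lemma 1.6 (b). $\square$

Choose a section $s\colon\widehat X\to D$ as in Lemma 3.3, with cocycle $c$. Define a normalized map $e\colon Q\times Q\to Z$ by
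$$[x,y]_F=e(x,y)\,s(\kappa(x,y)).$$

**Proposition 5.2** *The cocycle $c$ satisfies the conditions of Lemma 3.2 on $X\times X$. The map $e$ is the sum of a tame map and a Witt form.*

**Proof.** By Lemma 2.2, the $Z$-valued map
$$\theta(h,x)=(h\cdot s(x))\,s(h\cdot x)^{-1}$$
is moderate in $(h;x)$. Hence $c(x,g)=c(g,g^{-1}xg)+\theta(\partial g^{-1},x)$ is moderate in $(g;x)$. The first assertion now follows from the identities
$$c(g,g'x)-c(g,g')=c(gg',x)-c(g',x),\qquad c(xg,g')-c(g,g')=c(x,gg')-c(x,g).$$

The usual commutator identities give
$$e(x,y)+e(y,x)=-c(\kappa(x,y),\kappa(y,x)),$$
$$\delta_1e(x,x',y)=\theta(x,\kappa(x',y))+c(x\cdot\kappa(x',y),\kappa(x,y)).$$
In view of Proposition 4.3, it suffices to verify condition (b) of Lemma 3.2 for $\theta(h,\kappa(x,y))$ on $\widehat H^3$. We have
$$\theta(h,g\xi)-\theta(h,g)=\theta(h,\xi)+c(h\cdot g,h\cdot\xi)-c(g,\xi),$$
$$\theta(h\varepsilon,g)-\theta(h,g)=\theta(\varepsilon,g)+\big(\theta(h,\varepsilon\cdot g)-\theta(h,g)\big).$$
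The first expression is moderate in $(h,g;\xi)$. This takes care of the increments in $x$ and $y$, and of the bracket in the second line. It remains to show that $\theta(\varepsilon,\kappa(x,y))$ is moderate in $(x,y;\varepsilon)$.

Put $\eta(\varepsilon,g)=(\varepsilon\cdot s(g))\,s(g)^{-1}\in D$. With $\xi=(\varepsilon\cdot g)g^{-1}$, we have $\theta(\varepsilon,g)=\eta(\varepsilon,g)\,s(\xi)^{-1}c(\xi,g)$. So we may treat $\eta$ in place of $\theta$.

Let $d=s(\kappa(\varepsilon,x))$ and $d'=s(\kappa(\varepsilon,y))$. For $\varepsilon\in\widehat H$ and $x,y\in Q$, the conjugates ${}^\varepsilon x$ and ${}^\varepsilon y$ are the images of $dx$ and $d'y$ in $Q$. Expanding $\varepsilon\cdot[x,y]_F=[dx,d'y]_F$ gives
$$\eta(\varepsilon,\kappa(x,y))=d\;(x\cdot d')\;\Big([x,y]\cdot\big((y\cdot d^{-1})\,d'^{-1}\big)\Big).\tag{3}$$
The right hand side is moderate in $(x,y;\varepsilon)$ for $(x,y)\in H\times H$, by Lemma 2.2.

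Since $\kappa(x,1)=1$, both sides of (3) are power series in $(\varepsilon,y)$ whose coefficients are regular in $x$. By density, (3) holds for $x\in\widehat H$ and $y\in Q$. Exchanging the roles of $x$ and $y$ in this argument, we obtain (3) on all of $\widehat H^3$, as required. $\square$

**Definition 5.3** A *commutator lift* for a homomorphism $\partial\colon E\to H$ is a map $\{\cdot,\cdot\}\colon H\times H\to E$ such that
$$\partial\{x,y\}=[x,y],\qquad \{\partial m,\partial m'\}=[m,m'],\qquad \{x,y\}\{y,x\}=1=\{x,x\},$$
$$\{xy,z\}=\{{}^xy,{}^xz\}\{x,z\},\qquad \{{}^xy,{}^xz\}=\{x,[y,z]\}\{y,z\}.$$

This is a strictly braided crossed module. For related uses of such structures, see [2] and [9].

**Theorem 5.4** *Let $F$ be a formal Lie group and $Q=F/\operatorname{Rad}F$. There exist*

(a) *a hull $H$ of $Q$, a homomorphism of algebraic groups $\partial\colon E\to H$ with an algebraic commutator lift, and a central algebraic subgroup $N\subseteq E$ contained in $\ker\partial$;*

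(b) *a submersive homomorphism $\varphi\colon\widehat E\to[F,F]$ with kernel in $\widehat N$, whose composite with $[F,F]\to Q$ is $\partial$;*

(c) *a Witt form $\beta\colon\widehat H\times\widehat H\to\widehat N$ in which all maps $\chi,\chi',\gamma$ are algebraic;*

*such that*
$$[x,y]_F=\varphi\big(\{x,y\}\,\beta(x,y)\big)\qquad\text{for }x,y\in Q.\tag{4}$$

**Proof.** By Proposition 5.2, after enlarging $H$ we can write
$$c=\varphi\circ b,\qquad e=\varphi\circ(b'+\beta).$$
Here $N$ is a product of Witt groups, $\varphi\colon\widehat N\to Z$ is a homomorphism, $b\colon X^2\to N$ and $b'\colon H^2\to N$ are normalized morphisms, and $\beta$ is as in (c). To achieve the last point, we include the sources of the maps $\gamma$ among the factors of $N$. Adding further factors, we make $\varphi$ a submersion.

Define $E=N\times X$ and
$$(n,g)(n',g')=(n+n'+b(g,g'),\,gg'),\qquad \partial(n,g)=\partial g,$$
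$$\varphi(n,g)=\varphi(n)s(g),\qquad \{x,y\}=(b'(x,y),\kappa(x,y)).$$
Then (4) holds.

The defect of associativity is a morphism $X^3\to N$ whose germ is killed by $\varphi$. By Lemma 1.6 (a), we may divide $N$ by the subgroup it generates. Now $E$ is an algebraic group and $\varphi$ is a homomorphism.

The identities of Definition 5.3 hold modulo $N$, by density. Apart from $\{x,x\}=1$, each of them has as its defect a normalized morphism from $X^2$, $H^2$ or $H^3$ to $N$. The map $[\cdot,\cdot]_F$ satisfies these identities, and $\varphi\beta$ is central, bi-additive and alternating. So by (4), $\varphi$ kills the defects on $\widehat X^2$, $Q^2$ and $Q^3$. By Lemmas 1.6 (a) and 3.5 (a), we may divide $N$ by the subgroup which they generate.

Finally, $\{x,x\}$ lies in $N$ and has square $1$. It is trivial since $p$ is odd. $\square$

# Part II: Lie groups over local fields

From now on, $\mathbb K=\mathbb F_q((t))$ and $\mathbb O=\mathbb F_q[[t]]$.

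# 6 Models and smooth structures

**6.1 Windows.** Let $V$ be a $d$-dimensional formal manifold with coordinates. For $k\ge2$, put
$$V(n,k)=(t^n\mathbb O/t^{kn}\mathbb O)^d.$$
Suppose that the linear part of a map $f\colon V\to V'$ has entries in $\mathbb O$. For fixed $k$ and all large $n$, its truncation $f_{\le k}$ at degree $k$ induces a map $V(n,k)\to V'(n,k)$. These maps are compatible with composition. In particular, the *windows* $F(n,k)$ of a formal Lie group are finite groups.

We choose coordinates so that the immersions under consideration have isometric linear parts, and the submersions have linear parts mapping $\mathbb O^d$ onto $\mathbb O^{d'}$. After a coordinate change with linear part in $\mathrm{GL}_d(\mathbb O)$, such a map is a coordinate inclusion or projection. Hence exact sequences of formal Lie groups give exact sequences of windows.

By a *slow function* we mean a non-decreasing, unbounded function $k(n)$, defined for $n\ge n_0$, with two properties. First, the statements in use which hold for fixed $k$ and large $n$ hold whenever $2\le k\le k(n)$. Second, the coefficients of degree at most $k(n)$ of the series in use have absolute value less than $|t|^{-n/2}$. Only finitely many statements and series occur at a time, so slow functions exist.

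**Definition 6.2** A *model* of a formal Lie group $F$ consists of

- a profinite group $G$ with open normal subgroups $G=G_{n_0}\supseteq G_{n_0+1}\supseteq\cdots$ having trivial intersection;
- isomorphisms $G_n/G_{kn}\to F(n,k)$, for each $k$ and all large $n$.

We require that any two of these maps agree, on their common domain in $G$, modulo the smaller of the two powers of $t$. Elements of $G_n\setminus G_{n+1}$ have *level* $n$.

A closed subgroup $I\subseteq G$ *realizes* a Lie subgroup $Y\subseteq F$ if $I\cap G_n$ maps onto $Y(n,k)$ for each $k$ and all large $n$.

In this case $I$ is a model of $Y$. If both are normal, then $G/I$ is a model of $F/Y$, and preimages of realizations in $G/I$ are realizations in $G$. For an algebraic group $H$, the small balls $H_n\subseteq H(\mathbb K)$ in an analytic chart form a model of $\widehat H$. We increase $n_0$ whenever convenient.

Every model has a *coordinate map* $x\colon G\to\mathbb K^d$, i.e., a map inducing the isomorphisms above for each $k$ and all large $n$. Indeed, for $g$ of level $n$, let $x(g)$ represent the image of $g$ in $F(n,k(n))$, where $k(n)$ is slow.

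**Lemma 6.3** *Let $f\colon\mathbb O^d\to\mathbb K$ be a function. Suppose that for each $k$ there are functions $f_n$ such that $\sup|f-f_n|=O(|t|^{kn})$ and $f_n$ is a polynomial on each ball of radius $|t|^n$, of degree bounded in terms of $k$. Then $f$ is smooth.*

**Proof.** Let $\mathcal S_k$ be the class of sums $\sum_ng_n$, where $g_n$ is analytic on each ball of radius $|t|^n$, with Gauss norms $o(|t|^{kn})$. On polynomials of bounded degree, the Gauss norm and the supremum norm on a ball are equivalent, uniformly in the ball. Hence $f$ belongs to every $\mathcal S_k$.

Let $g$ be analytic on each ball of radius $\rho$, with Gauss norms at most $c$. Then $g(x+\lambda v)-g(x)$ has the same property on $\mathbb O^{2d+1}$. On a ball where $|\lambda|>\rho$, we may divide by $\lambda$. On a ball where $|\lambda|\le\rho$, the power series is divisible by $\lambda$. In both cases $g^{[1]}$ has Gauss norm at most $c/\rho$.

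Thus, for $f\in\mathcal S_k$, the difference quotient extends to a function of class $\mathcal S_{k-1}$ on $\mathbb O^{2d+1}$. By induction, this function and $f$ are $C^{k-1}$. The formula $f^{[1]}(x,v,\lambda)=\mu f^{[1]}(x,\mu^{-1}v,\mu\lambda)$ gives a $C^{k-1}$ extension near every point $(x,v,0)$. By locality [1, Lemma 4.9], $f$ is $C^k$. $\square$

The chart in the next proof is built digit by digit, in the manner of Schikhof's antiderivatives [16].

**Proposition 6.4** *Let $G$ be a model of $F$, with coordinate map $x$. Suppose that for each $k$ there are polynomial maps $P_g$ without constant term, of degree at most $k$ and with coefficients bounded independently of $g\in G$, such that*
$$x(ghg^{-1})=P_g(x(h))+O(|t|^{kn})\tag{5}$$
*uniformly for $g\in G$ and $h\in G_n$. Then, for large $n_0$, there is a bijection $G_{n_0}\to(t^{n_0}\mathbb O)^d$ under which the group operations are smooth and the multiplication has Taylor series $F$.*

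**Proof.** Choose a slow function and transversals of $G_{n+1}$ in $G_n$ containing $1$. Every $g\in G$ is uniquely a product $u_{n_0}u_{n_0+1}\cdots$ of elements of these transversals.

Put $L_n(z)=F_{\le k(n)}(x(u_n),z)$. By the bound on coefficients, $L_n$ is an isometric analytic automorphism of the polydisc of radius $r_n=|t|^{\lceil n/2\rceil}$. For $g=u_{n_0}\cdots u_{n-1}$, the map
$$Y_g=L_{n_0}\circ\dots\circ L_{n-1}$$
therefore takes this polydisc isomorphically onto a polydisc of the same radius. For arbitrary $g$, let $y(g)$ be the limit of $L_{n_0}\circ\dots\circ L_{n-1}(0)$.

Then $y$ is a bijection onto $(t^{n_0}\mathbb O)^d$ which takes cosets of $G_n$ to balls of radius $|t|^n$. It is again a coordinate map, so (5) holds for $y$. Moreover,
$$y(gh)=Y_g(y(h))\qquad\text{for }g=u_{n_0}\cdots u_{n-1},\ h\in G_n.$$

Fix $k$. Let $g,g'$ be two such coset representatives, and write $gg'=g''u$ with a third representative $g''$ and $u\in G_n$. For $h,h'\in G_n$, put $z=y(gh)$ and $z'=y(g'h')$. Since $ghg'h'=g''u(g'^{-1}hg')h'$, we have
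$$y(ghg'h')=Y_{g''}\Big(F_{\le k}\big(y(u),\,F_{\le k}(P_{g'^{-1}}Y_g^{-1}z,\;Y_{g'}^{-1}z')\big)\Big)+O(|t|^{kn}).$$
The main term is analytic, with Gauss norm at most $1$, on a polydisc of radius $c\,r_n$ about $(y(g),y(g'))$. Here $c>0$ depends only on $k$. On the ball of radius $|t|^n$, the main term thus differs by $O(|t|^{kn})$ from its Taylor polynomial of degree $2k$. By Lemma 6.3, multiplication is smooth.

Inversion is treated in the same way, using $(gh)^{-1}=g^{-1}(gh^{-1}g^{-1})$. The Taylor series of the multiplication is $F$, because $y$ is a coordinate map. $\square$

# 7 Subgroups of commutative algebraic groups

We shall show that every Lie subgroup of the completion of a commutative algebraic group can be realized, even if it diverges. We begin with an inequality of Łojasiewicz type.

**Lemma 7.1** *Let $f\colon Y\to Y_1$ be a homomorphism of commutative formal Lie groups with integral linear part. Suppose that its kernel contains no non-zero Lie subgroup. Then there is $k$ such that, for all large $n$, the map $Y(n,k)\to Y_1(n,k)$ kills no element of level $n$.*

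**Proof.** Otherwise there are vectors $y_i$ with $|y_i|=|t|^{n_i}$ and $n_i\to\infty$, such that $|f_{\le k}(y_i)|\le|t|^{kn_i}$ for $k\le i$.

Let $\mathbb A$ be the separated completion of the ring of sequences $(c_i)$ in $\mathbb K$ for which the seminorm $\limsup|c_i|^{1/n_i}$ is finite. This seminorm is power-multiplicative and trivial on $\mathbb K$, so $\mathbb A$ is a reduced $\mathbb K$-algebra. For a finite extension $\mathbb L$, the algebra $\mathbb A\otimes\mathbb L$ is the corresponding ring for $\mathbb L$, so it is reduced too.

The vector $y=(y_i)$ has norm $|t|<1$. Hence it defines a non-zero $\mathbb A$-point of $\ker f$. Let $Y_0$ be the smallest subgroup containing this point. If $Y_0$ were not a Lie subgroup, then $y$ would lie in $Y_0^\flat$, because $\mathbb A\otimes\mathbb L$ is reduced. So $Y_0$ is a non-zero Lie subgroup of $\ker f$, a contradiction. $\square$

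For a commutative model $A$, put $A_n=A$ for $n<n_0$. We call $p^i$ *strict* on $A$ if there is $c$ such that
$$p^iA\cap A_{cn}\subseteq p^iA_n\qquad\text{for all }n\ge1.$$
It suffices to check this for large $n$.

**Lemma 7.2** *Every bounded group $Y$ has a model $A$ which is a direct product of finite cyclic groups $\langle v_j\rangle$, such that for some $c$, the elements of $A_{cn}$ involve only generators $v_j\in A_n$.*

**Proof.** Let $p^aY=0$. Choose coordinates in which the $Y^{[i]}$ are coordinate subspaces. Consider the vectors $\zeta t^n\epsilon$, where $n\ge n_0$, $\zeta$ runs through an $\mathbb F_p$-basis of $\mathbb F_q$, and $\epsilon$ is a coordinate vector. If $\epsilon$ belongs to $Y^{[i]}$, then in $Y(n,k(n))$ the multiple $p\cdot(\zeta t^n\epsilon)$ is a sum of such vectors which have higher level and belong to $Y^{[i-1]}$.

Let $A$ be the abelian pro-$p$ group with these generators and relations, and let $A_n$ be generated by the generators of level at least $n$. The relations are triangular, so each element has a unique expansion with digits $0,\dots,p-1$. Hence $A$ is a model of $Y$.

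The generators belonging to $Y^{[i]}$ generate a realization $A^{[i]}$ of $Y^{[i]}$ which is killed by $p^i$. Apply Lemma 7.1 to $p^i\colon Y/Y^{[i]}\to Y$. For large $n_0$, it shows that $p^ix\in A_{cn}$ implies $x\in A^{[i]}+A_n$. Thus each $p^i$ is strict on $A$.

Choose a topological $\mathbb F_p$-basis $(s_j)$ of $A[p]=\ker p$ such that each $A[p]\cap p^iA\cap A_n$ is spanned by the $s_j$ which it contains. To do so, choose bases of the successive level quotients adapted to the flag induced by the $p^iA$, and lift them accordingly. Write $s_j=p^{h_j}v_j$ with $h_j$ maximal. By strictness, we may take the level of $v_j$ to be at least a fixed fraction of that of $s_j$.

Let $x\in A_n$ have order $p^{i+1}$. Then $p^ix=\sum c_js_j$, where $h_j\ge i$ and $s_j\in A_n$. The element $x-\sum c_jp^{h_j-i}v_j$ has smaller order, and its level is at least a fixed fraction of $n$. After at most $a$ steps, we have written $x$ in the required form. The product of the $\langle v_j\rangle$ is direct because the $s_j$ are independent. $\square$

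We use Greenberg's theorem [8]: for any finite system of polynomial equations over $\mathbb O$, there is $c$ such that every solution modulo $t^{cn}$ is congruent modulo $t^n$ to an exact solution.

**Proposition 7.3** *Let $B$ be a commutative algebraic group. Every Lie subgroup $Y\subseteq\widehat B$ is realized by a compact subgroup of $B(\mathbb K)$.*

**Proof.** *Step 1: The divisible part.* For large $a$, the group $T=p^aB$ is a torus. Put $S=p^aY\subseteq\widehat T$. It corresponds to a Galois-stable direct summand of $X_*(T)\otimes\mathbb Z_p$, where $X_*$ denotes cocharacters. Cover this summand by a free module over the group ring of the Galois group of a splitting field. We obtain a torus $T_1$ and an element $\psi\in\mathrm{Hom}(T_1,T)\otimes\mathbb Z_p$ inducing a submersion $\widehat T_1\to S$.

Since binomial series converge, $\psi$ is analytic near the identity. So the image $\widetilde S$ of a small ball realizes $S$, and $A'=B_{n_0}/\widetilde S$ is a model of $\widehat B/S$.

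For $i\le a$, multiplication by $p^i$ is strict on $A'$. To see this, write $\psi=\psi'+p^i\psi''$ with $\psi'$ algebraic. Then
$$p^ib+\psi(u)=p^i(b+\psi''u)+\psi'(u).$$
Apply Greenberg's theorem to the kernel of the algebraic homomorphism $(b,u)\mapsto p^ib+\psi'(u)$. It shows that an element $p^ib+\psi(u)$ of level at least $cn$ can be written in the same form with $b$ and $u$ of level at least $n$.

*Step 2: The bounded part.* Let $A=\prod\langle v_j\rangle$ be the model of $Y/S$ given by Lemma 7.2. Let $v_j$ have level $n_j$ and order $p^{a_j}$. For large $j$, choose $u_j\in A'$ having the same image as $v_j$ in $(\widehat B/S)(n_j,k(n_j))$. Then $p^{a_j}u_j$ has level at least $k(n_j)n_j$. By Step 1, we can change $u_j$ by an element of level at least $\lfloor k(n_j)n_j/c\rfloor$ so that $p^{a_j}u_j=0$. For the finitely many other $j$, put $u_j=0$.

The rule $v_j\mapsto u_j$ defines a continuous homomorphism $f\colon A\to A'$. Fix $k$. Elements of $A_n$ involve only generators of level at least $n'=\lfloor n/c'\rfloor$, for a constant $c'$. Choose $k'$ such that $k'n'\ge kn$ for large $n$. Since $k(n_j)\to\infty$, on these generators $f$ agrees with the inclusion of windows $(n',k')$ once $n$ is large.

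Hence $f$ induces the inclusion $(Y/S)(n,k)\to(\widehat B/S)(n,k)$ for all large $n$. In particular, $f$ preserves large levels, and $f(A_n)$ realizes $Y/S$ for large $n$. Its preimage in $B_{n_0}$ realizes $Y$. $\square$

# 8 Integration of formal group laws

Fix data $H,E,N,\varphi,\beta$ as in Theorem 5.4. We write $|y|$ for the norm of the coordinates of $y\in H(\mathbb K)$ near $1$.

**Lemma 8.1** *For large $n_0$, there is a continuous, bi-additive, alternating map $\widetilde\beta\colon H_{n_0}\times H_{n_0}\to N(\mathbb K)$ with the following properties.*

(a) *It vanishes if one argument lies in $[H,H](\mathbb K)$, and its Taylor series at $(1,1)$ is $\beta$.*

(b) *For each $k$, it differs by $O(|y|^{k+1})$, uniformly in $x$, from a polynomial in $y$ of degree at most $k$ whose coefficients are bounded functions of $x$.*

(c) *$|\widetilde\beta(x,y)|/|y|\to0$ as $(x,y)\to(1,1)$.*

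**Proof.** On $W_a(\mathbb K)$ we use $\|w\|=\max_i|w_i|^{1/p^i}$. This is ultrametric and submultiplicative, and $\|\sigma w\|=\|w\|^p$.

Call $w$ homogeneous of weight $\ell$ if $w_i\in\mathbb F_qt^{\ell p^i}$ for all $i$, where $w_i=0$ if $\ell p^i\notin\mathbb Z$. The vectors of a given weight form a finite subgroup, and $W_a(t\mathbb O)$ is the direct product of these subgroups for $\ell>0$. The projection $\pi_n$ onto the weights $\ell\ge n$ is additive. It is the identity near $0$ and satisfies $\|\pi_nw\|\le\min(\|w\|,|t|^n)$.

Consider one of the series (2). Choose integers $n_m$ such that $|c_{ij}|\,|t|^{n_mp^m/2}\le1$ for all $i,j\le m$. In the term with indices $(i,j)$, replace $\chi(x)$ by $\pi_{n_i}\chi(x)$ if $i\ge j$, and replace $\chi'(y)$ by $\pi_{n_j}\chi'(y)$ if $i<j$. The new term is bi-additive and agrees with the old one near $(1,1)$. Its norm is at most
$$\|\chi(x)\|^{p^i/2}\,\|\chi'(y)\|^{p^j/2}.$$
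So the modified series converges uniformly and has the original one as its Taylor series.

Given $k$, the terms with large $j$ contribute $O(|y|^{k+1})$. For small $y$, the other terms form a finite sum $\sum_ju_j(x)\,\sigma^j\chi'(y)$, where the $u_j$ are continuous and $u_j(1)=0$. The same holds with $x$ and $y$ exchanged. Applying $\gamma$, summing and antisymmetrizing gives $\widetilde\beta$. $\square$

**Lemma 8.2** *Let $\partial\colon M\to A$ be a homomorphism of abstract groups with a commutator lift $\langle\cdot,\cdot\rangle$, and let $(a_j)$ be a family in $A$. Then $M$ is a normal subgroup of a group $\Gamma$ with elements $g_j$ such that:*

(a) *$\Gamma/M$ is free abelian on the $g_j$;*

(b) *$\partial$ extends to $\Gamma$, with $\partial g_j=a_j$;*

(c) *$[g,g']=\langle\partial g,\partial g'\rangle$ for all $g,g'\in\Gamma$.*

**Proof.** The identities of Definition 5.3 imply $\langle x,yz\rangle=\langle x,y\rangle\langle{}^yx,{}^yz\rangle$. It follows that $x\cdot m=\langle x,\partial m\rangle m$ defines an action of $A$ on $M$ by automorphisms, in which $\partial m$ acts as conjugation by $m$.

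Let $\Phi$ be the free group on the $g_j$, mapped to $A$ by $g_j\mapsto a_j$. By Miller's theorem ([13], in the form given in [2]), $[\Phi,\Phi]$ is presented by the generators $[u,v]$, for $u,v\in\Phi$, and the relations
$$[u,u]=1,\qquad [uv,w]=[{}^uv,{}^uw][u,w],\qquad [u,vw]=[u,v][{}^vu,{}^vw].$$
So the commutator lift defines an equivariant homomorphism $\mu\colon[\Phi,\Phi]\to M$ over $A$. The elements $(\mu(w)^{-1},w)$ form a normal subgroup of $M\rtimes\Phi$ which meets $M$ trivially. Let $\Gamma$ be the quotient. Then (a) and (b) hold. The formula in (c) holds on generators, and both sides obey the same expansion rules. $\square$

**Proof of Theorem A.** After a coordinate change with linear part in $\mathrm{GL}_d(\mathbb O)$, we may assume that $D=[F,F]$ is a coordinate subspace. Such a change does not affect the existence of a model satisfying (5). Choose coordinates on $Q$, and analytic charts of $H$ and $E$, according to 6.1.

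*Step 1: Models of $Q$ and $D$.* By Lemma 1.6, $Q$ is the preimage of a Lie subgroup of the completion of $H/[H,H]$. Realize this subgroup by Proposition 7.3, and let $A$ be its preimage in $H_{n_0}$. Then $A$ is a model of $Q$.

Likewise, realize $\ker\varphi$ by a subgroup $I\subseteq N(\mathbb K)\cap E_{n_0}$. Then $M=E_{n_0}/I$ is a model of $D$. The homomorphism $\partial\colon M\to A$ has the commutator lift
$$\langle x,y\rangle=\{x,y\}\,\widetilde\beta(x,y)\,I.$$
For large $n_0$, Lemma 8.1 (c) gives $\langle A,A_n\rangle\subseteq M_{n+1}$, and $x^p\in A_{n+1}$ for $x\in A_n$. By (4), this lift induces the commutator map $Q(n,k)^2\to D(n,k)$. Fix a slow function for all these data.

*Step 2: Generators.* Enumerate the vectors $e_j=\zeta t^{\ell_j}\epsilon$ by increasing level $\ell_j\ge n_0$. Here $\zeta$ runs through an $\mathbb F_p$-basis of $\mathbb F_q$, and $\epsilon$ runs through the coordinate vectors outside $D$. Every element of $F(n,k)$ is uniquely of the form
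$$m\prod_{n\le\ell_j<kn}e_j^{c_j},\qquad m\in D(n,k),\quad 0\le c_j<p.\tag{6}$$
Choose $a_j\in A_{\ell_j}$ having the same image as $e_j$ in $Q(\ell_j,k(\ell_j))$. Let $\Gamma$ be the group given by Lemma 8.2.

For fixed $n$, the elements $g_j^{p^{\max(0,n-\ell_j)}}$ map into $A_n$, so they are central modulo $M_n$. Together with $M_n$ they generate a normal subgroup of finite index which meets $M$ in $M_n$. Let $\overline\Gamma$ be the completion with respect to these subgroups. It is a pro-$p$ group containing $M$, and $\overline\Gamma/M=\prod_j\mathbb Z_p$. By continuity, $\partial$ extends to $\overline\Gamma$, and
$$[g,g']=\langle\partial g,\partial g'\rangle\tag{7}$$
holds there. In particular, $\ker\partial$ is central.

Let $\overline\Gamma_n$ be the closed subgroup generated by $M_n$ and the $g_j$ with $\ell_j\ge n$. For $k\le k(n)$, the images of these generators in $F(n,k)$, with $g_j\mapsto e_j$, satisfy the defining relations (7). Hence there are compatible surjections
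$$\overline\Gamma_n\to F(n,k)\tag{8}$$
which commute with the maps to $Q(n,k)$. Since $F\to Q$ is a submersion, $\overline\Gamma_n$ maps onto $A_n/A_{n+1}$ for each $n$. By compactness, it maps onto $A_n$.

*Step 3: Relations.* Fix $j$, and put $\ell=\ell_j$. In $F(\ell,k(\ell))$, the power $e_j^p$ is the image of some $w_j\in\overline\Gamma_{\ell+1}$. Then $\partial(w_j^{-1}g_j^p)\in A_{k(\ell)\ell}$. By the surjectivity just proved, we may multiply $w_j$ by an element of $\overline\Gamma_{k(\ell)\ell}$ so that
$$z_j:=w_j^{-1}g_j^p\in\ker\partial .$$
Thus $z_j$ is central, and it is killed by (8) for all $n\le\ell_j$. Let $G$ be the quotient of $\overline\Gamma$ by the closed subgroup generated by the $z_j$. Let $G_n$ be the image of $\overline\Gamma_n$.

In $\prod_j\mathbb Z_p$, the image of $z_j$ is $p$ times the $j$-th basis vector plus a combination of basis vectors of higher level. These images are topologically independent over $\mathbb Z_p$. So $M$ embeds in $G$, and every element of $G_n$ has a unique expansion
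$$m\prod_{\ell_j\ge n}g_j^{c_j},\qquad m\in M_n,\quad 0\le c_j<p.$$
Reduction to this form uses only the $z_j$ with $\ell_j\ge n$, so (8) factors through $G_n$. Comparison with (6) shows that it induces isomorphisms $G_n/G_{kn}\to F(n,k)$. Hence $G$ is a model of $F$.

*Step 4: Smoothness.* By (7), we have $ghg^{-1}=\langle\partial g,\partial h\rangle\,h$ in $G$. On windows, the maps $\partial\colon G\to H(\mathbb K)$ and $E_{n_0}\to G$ and the multiplication of $G$ are given by truncations of fixed formal maps. The map $\{x,y\}\widetilde\beta(x,y)$ has expansions in $y$ to every order, uniformly in $x$, by Lemma 8.1 (b). Composing these expansions gives (5). Proposition 6.4 completes the proof. $\square$

# 9 The image of the Lie functor

**Proof of Corollary B.** Let $G$ be a finite-dimensional smooth Lie group, and take a chart at the identity. By [1, Theorems 5.1 and 5.6] and compactness, the multiplication has a Taylor series $F$ whose truncation $F_{\le k}$ approximates it to order $k+1$. Such expansions are unique and compatible with composition, so $F$ is a formal group law.

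Let $F_2$ be the bilinear part of $F$. The bracket of left invariant vector fields in [1, 9.3] is $F_2(v,w)-F_2(w,v)$, which is the bracket of the formal group. This proves one implication, and Theorem A gives the other. $\square$

**Remark 9.1** The condition in Corollary B is not automatic. The Lie algebra of a formal group is restricted, so $p$-th powers of inner derivations are inner. This excludes, for instance, $\mathbb K^2\rtimes\mathbb K$ with the generator acting by $\operatorname{diag}(1,t)$.

**Example 9.2** Smooth groups cannot be replaced by analytic ones in Theorem A, even if formal coordinate changes are allowed. The additive series $f(x)=\sum_{i\ge0}t^{-ip^i}x^{p^i}$ has radius of convergence zero. Consider the formal group law
$$(x,u,v,w)(x',u',v',w')=(x+x',\;u+u',\;v+v',\;w+w'+xu'+f(x)v').$$
Both $x$ and $f(x)$ are matrix coefficients of its adjoint representation. If the law converged in some coordinate system, then both would be convergent series in those coordinates. Restricting to a line on which $dx\neq0$ and inverting $x$, we would find that $f$ converges.

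Thus the smooth Lie group which Theorem A attaches to this law is not isomorphic to an analytic group, even formally.
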